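# ON THE QUANTUM GATES THAT CAN BE TELEPORTED WITH LOCAL CORRECTIONS

Claude

*Autonomous unpublished manuscript*

Gate teleportation is most useful when its errors can be corrected one qudit at a time. We determine all gates with this property, for any number of qudits of any dimensions and for arbitrary measurements on the individual wires. They are the Clifford gates over finite abelian groups, up to single-qudit unitaries. Every other gate succeeds with probability at most 1/2, even with an optimized resource state of the same size and LOCC corrections, and this bound is sharp in all dimensions. We also describe all bases that teleport a given gate, find the optimal success probability of every two-qubit gate, and solve in every dimension a problem of Clark, Jozsa and Linden on generalized Clifford groups.

## 1. Introduction

Teleportation [1] can transfer the action of a gate together with a state. In the scheme of Gottesman and Chuang [2], each input is measured in the Bell basis, and for a Clifford gate the resulting errors are local. Many other measurements are available. Any orthogonal basis of unitary matrices teleports a state [3], and already for qutrits there are uncountably many inequivalent ones [4]. Mendes and Ramos [5] asked which gates can be teleported when the basis is changed, and gave sufficient conditions for two qubits.

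Converse statements are known in special cases. Gonzales and Chitambar [6, Lemma 1] showed that a two-qubit gate sending a rotated Pauli basis of one qubit to product operators is locally equivalent to a Clifford gate. Andreadakis and Zanardi [7] proved the analogous statement for multiqubit gates that keep all Pauli strings unentangled across a cut. Zhang, Gopalakrishnan and Styliaris [8] found a Clifford structure in measurement-and-feedback tensors for Weyl–Heisenberg bases, and raised the question of other groups. These results all assume Pauli or Weyl errors. Clark, Jozsa and Linden [9] asked which irreducible groups can replace the Pauli group, and settled the qubit case with the help of computer algebra. Descamps and Dakić [10] excluded dense groups in all dimensions.

Here we drop all assumptions on the basis, the dimensions and the number of wires. The bases need not form groups, and the gate may commute with continuous or non-abelian groups of errors. The main step is to construct a Weyl group among the correctable errors. We also bound the success probability of every gate for which this is impossible.

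Section 2 proves an inequality for the teleportation of one qudit, and Section 3 applies it to gates. Section 4 contains the classification. Section 5 gives the admissible bases and optimal probabilities. Section 6 treats the problem of [9], and Section 7 shows why the wires must be measured independently. Section 8 concludes.

## 2. Teleportation of quantum states

Consider an input of dimension $d$ and a resource $\sum_y|y\rangle\otimes M|y\rangle$ with $\operatorname{tr}M^\dagger M=1$. The input and the first half of the resource are measured with a rank-one POVM $\{|\beta\rangle\langle\beta|\}$. Following [5], up to normalization, we identify $|\beta\rangle$ with the matrix $\beta_{yx}=\langle\beta|xy\rangle$. The outcome $\beta$ turns $|\psi\rangle$ into $M\beta|\psi\rangle$. Completeness of the POVM reads

$$\sum_\beta|\operatorname{tr}(Y^\dagger\beta)|^2=\operatorname{tr}(Y^\dagger Y)\quad\text{for all }Y,\tag{1}$$

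and it implies $\sum_\beta\beta\beta^\dagger=dI$.

We need a bound on the success probability when only some outcomes are acceptable. Let

$$\mathcal S\cong\bigoplus_\lambda M_{e_\lambda}\otimes I_{m_\lambda}$$

be a unital $*$-algebra of $d\times d$ matrices, with minimal central projectors $P_\lambda$. Its commutant has dimension $\kappa=\sum_\lambda m_\lambda^2$. Fix $\rho\ge0$ and an invertible matrix $\beta_0$. Suppose that numbers $p_\beta\ge0$ satisfy

$$p_\beta I\le\beta^\dagger\rho\beta,\qquad p_\beta=0\ \text{ unless }\ \beta\in\beta_0\mathcal S.\tag{2}$$

We may assume that some $p_\beta$ is positive, so $\rho$ is invertible. By polar decomposition there is a matrix $N$ with $N^\dagger N=\rho$ and $\Delta=N\beta_0>0$.

If $p_\beta>0$, write $\beta=\beta_0hu$, where $h,u\in\mathcal S$, $h>0$ and $u$ is unitary. Then (2) gives $\Delta^2\ge p_\beta h^{-2}$. The square root is operator monotone, so $\Delta\ge\sqrt{p_\beta}\,h^{-1}$ and

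$$\operatorname{tr}\big[(P_\lambda u)^\dagger N\beta\big]=\operatorname{tr}(\Delta hP_\lambda)\ge\sqrt{p_\beta}\;e_\lambda m_\lambda .\tag{3}$$

The matrix $P_\lambda u$ lies in $P_\lambda\mathcal S$ and has squared Hilbert–Schmidt norm $e_\lambda m_\lambda$. If $Y$ runs over an orthonormal basis of $P_\lambda\mathcal S$, the Cauchy–Schwarz inequality therefore gives

$$\sum_Y|\operatorname{tr}(Y^\dagger N\beta)|^2\ge p_\beta\,e_\lambda m_\lambda .\tag{4}$$

Sum (4) over $\beta$, using (1) and $\sum_YYY^\dagger=(e_\lambda/m_\lambda)P_\lambda$. The result is $m_\lambda^2\sum_\beta p_\beta\le\operatorname{tr}(P_\lambda NN^\dagger)$. Summing over $\lambda$ proves the following.

*Lemma 1*: Under (1) and (2), $\sum_\beta p_\beta\le\operatorname{tr}\rho/\kappa$.

## 3. Teleportation of quantum gates

Let $U$ be a unitary on $n\ge2$ wires of dimensions $d_1,\dots,d_n\ge2$, and put $D=d_1\cdots d_n$. A *product* is a tensor product of single-wire operators. We allow the following protocols.

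1. The resource is any state of $n$ ports and $n$ outputs. Port $i$ and output $i$ have dimension $d_i$.
2. Input $i$ and port $i$ are measured with any POVM, independently of the other wires.
3. Given all outcomes, any operation with product Kraus operators is applied to the outputs. This includes LOCC and filtering.

A protocol may announce failure. Otherwise it must output exactly $U|\psi\rangle$ for every input $|\psi\rangle$. Let $p(U)$ be the supremum of the success probability. It does not change when $U$ is multiplied on either side by product unitaries. The *standard scheme* of [2,5] has $M=U/\sqrt D$, orthonormal measurement bases and product unitary corrections.

Define

$$G_i=\{g\text{ unitary on wire }i:\ UgU^\dagger\text{ is a product}\}.\tag{5}$$

This is a group. Let $\kappa_i$ be the dimension of its commutant on $\mathbb C^{d_i}$. Then $\kappa_i=1$ exactly when $G_i$ is irreducible, that is, when it spans all matrices on wire $i$.

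We bound $p(U)$ in terms of $\kappa_1$. Every successful Kraus operator is proportional to $U$. Decomposing the resource into pure states and the POVM elements into rank-one parts, we may assume the setting of Section 2.

Write an outcome as $\beta\otimes\gamma$, where $\beta$ belongs to wire 1 and $\gamma$ to the other wires. A successful correction $V$ satisfies

$$VM(\beta\otimes\gamma)=cU,\qquad c\ne0,\tag{6}$$

and contributes probability $|c|^2$. Since $\sum V^\dagger V\le I$, the total contribution $p_{\beta\gamma}$ of this outcome obeys $p_{\beta\gamma}I\le(\beta\otimes\gamma)^\dagger M^\dagger M(\beta\otimes\gamma)$. Taking the normalized partial trace over wires $2,\dots,n$ gives

$$p_{\beta\gamma}I\le\beta^\dagger\rho_\gamma\beta,\qquad
\rho_\gamma=\frac{d_1}{D}\operatorname{tr}_{2\dots n}\big[(I\otimes\gamma)^\dagger M^\dagger M(I\otimes\gamma)\big].\tag{7}$$

Since $\sum_\gamma\gamma\gamma^\dagger=(D/d_1)I$, we have $\sum_\gamma\operatorname{tr}\rho_\gamma=1$.

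Fix $\gamma$, and suppose that $\beta_0$ and $\beta$ both succeed, with corrections $V_0$ and $V$. All matrices in (6) are invertible. For $s=\beta_0^{-1}\beta$ we obtain

$$U(s\otimes I)U^\dagger\propto V_0V^{-1},\tag{8}$$

which is a product. The polar factors of an invertible product are products. Writing $s=u|s|$, we conclude that $u$ and all the unitaries $|s|^{it}$, $t\in\mathbb R$, belong to $G_1$. The matrix $|s|$ is a linear combination of the $|s|^{it}$, so $s\in\operatorname{span}G_1$.

Lemma 1 now applies with $\mathcal S=\operatorname{span}G_1$ and gives $\sum_\beta p_{\beta\gamma}\le\operatorname{tr}\rho_\gamma/\kappa_1$. We sum over $\gamma$. The same argument works for every wire.

*Lemma 2*: $p(U)\le1/\kappa_i$ for every $i$.

## 4. Teleportation and separability of multi-qudit gates

Let $\mathbb T$ be the group of phases. For a finite abelian group $K$, the Weyl group $W(K)$ acts on $\mathbb C^{|K|}$. It is generated by $\mathbb T$, the shifts $|x\rangle\mapsto|x+a\rangle$ and the characters $|x\rangle\mapsto\chi(x)|x\rangle$. We call $C$ a *Clifford gate* (compare [11]) if

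$$C\Big(\bigotimes_iW(K_i)\Big)C^\dagger=\bigotimes_iW(K_i')\tag{9}$$

for some abelian groups $K_i,K_i'$ of order $d_i$. A gate is *locally Clifford* if it equals $aCb$ with $a,b$ product unitaries. For qubits, and for all square-free $d_i$, the groups are cyclic and (9) is the usual definition.

Write $x\sim y$ when the unitaries $x,y$ commute up to a phase. We use the finite Stone–von Neumann theorem [12, §1] in the following form:

> An irreducible group of unitaries on $\mathbb C^d$ that contains $\mathbb T$, and in which $x\sim y$ for all $x,y$, is unitarily conjugate to $W(K)$ for some abelian group $K$ of order $d$.

Such a group is automatically finite modulo phases, since non-proportional elements are trace-orthogonal.

Assume from now on that every $G_i$ is irreducible. We will show that $U$ is locally Clifford.

Let $\mathcal A_i$ be the algebra of operators on wire $i$, and let $\mathcal B_j=U^\dagger\mathcal A_jU$. These algebras define two tensor factorizations of one space, so we speak of $\mathcal A$-products and $\mathcal B$-products. Two elementary facts hold for either factorization:

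- If two product unitaries commute up to a phase, so do their factors on each wire.
- A unitary that normalizes every $\mathcal A_i$ is an $\mathcal A$-product, because automorphisms of matrix algebras are inner. It suffices to check all but one $\mathcal A_i$, since the last is the commutant of the others.

The group $G_i$ consists of the unitaries in $\mathcal A_i$ that are $\mathcal B$-products. Symmetrically, let $F_j$ consist of the unitaries in $\mathcal B_j$ that are $\mathcal A$-products.

**Step 1. One group with two factorizations.** Take $g\in G_i$ and write $g=g_1\cdots g_n$ with unitary $g_j\in\mathcal B_j$. For $k\neq i$, every $h\in G_k$ is a $\mathcal B$-product that commutes with $g$. Hence

$$g_j\sim h\qquad(h\in G_k,\ k\ne i).\tag{10}$$

Since $G_k$ spans $\mathcal A_k$, the operator $g_j$ normalizes $\mathcal A_k$ for all $k\ne i$. It is therefore an $\mathcal A$-product, so $g_j\in F_j$.

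This shows $G_1\cdots G_n\subseteq F_1\cdots F_n$. In particular each $F_j$ spans $\mathcal B_j$, and we can repeat the argument with the two factorizations exchanged. We obtain an irreducible group

$$G=G_1\cdots G_n=F_1\cdots F_n.\tag{11}$$

**Step 2. The centre modulo phases.** Let $\Lambda$ be the group of all unitaries $z$ with $z\sim g$ for every $g\in G$. Such a $z$ normalizes every $\mathcal A_i$ and every $\mathcal B_j$, so it is a product in both senses. Its factors again commute with $G$ up to phases. They therefore lie in $\Lambda$, and are themselves products in both senses. Consequently

$$\Lambda=\prod_i(\Lambda\cap G_i)=\prod_j(\Lambda\cap F_j)\subseteq G.\tag{12}$$

**Step 3. A common refinement.** As in the classical comparison of two direct decompositions of a group, we refine (11) modulo the centre. Put

$$G_{ij}=G_i\Lambda\cap F_j\Lambda,\qquad \mathcal C_{ij}=\mathcal A_i\cap\mathcal B_j.\tag{13}$$

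The algebra $\mathcal C_{ij}$ consists of the operators that enter on wire $i$ and leave on wire $j$. It is normalized by $G$, and all its unitaries lie in $G_{ij}$. The following properties hold.

(i) *The groups $G_{ij}$ generate $G$.* Take $g_j$ from Step 1 and write $g_j=\prod_kg_{jk}$ with $g_{jk}\in G_k$, using (11). By (10), $g_{jk}\in\Lambda$ for $k\ne i$. Hence $g_j\in G_{ij}$.

(ii) *If $x\in G_{ij}$, $y\in G_{kl}$ and $(i,j)\ne(k,l)$, then $x\sim y$.* This follows from (13), since either $i\ne k$ or $j\ne l$.

(iii) *The group commutator of two elements of $G_{ij}$ lies in $\mathcal C_{ij}$.* The factors from $\Lambda$ contribute only phases, so the commutator lies in both $\mathcal A_i$ and $\mathcal B_j$.

(iv) *If $(k,l)\ne(i,j)$, then $G_{kl}$ commutes exactly with $\mathcal C_{ij}$.* Taking determinants shows that the phase in (ii) is a $D$-th root of unity. It is continuous on the connected unitary group of $\mathcal C_{ij}$, so it equals 1.

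**Step 4. Making the commutators scalar.** Fix $(i,j)$. The group $G$ permutes the minimal central projectors of $\mathcal C_{ij}$, and it does so transitively because it is irreducible. By (i) and (iv), $G_{ij}$ alone is transitive. By (iii), it acts through an abelian permutation group.

A transitive abelian permutation group is regular. We can thus label the projectors as $P_x$, with $x\in J=\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_r}$, so that $G_{ij}$ acts by translations. All blocks of $\mathcal C_{ij}$ are isomorphic, and so

$$\mathcal C_{ij}\cong\mathcal F\otimes\mathcal D,\qquad\mathcal F\cong M_m,\qquad\mathcal D=\operatorname{span}\{P_x\}.\tag{14}$$

Choose $s_k\in G_{ij}$ inducing translation by the $k$-th generator $e_k$ of $J$. An automorphism of $\mathcal C_{ij}$ that fixes its centre pointwise is inner. After multiplying $s_k$ by a unitary of $\mathcal C_{ij}$, we may therefore assume that $s_k$ commutes with $\mathcal F$. By (iii), the commutators of the $s_k$ then lie in $\mathcal D$. We now change the $s_k$ by unitaries of $\mathcal D$ so that these commutators become scalars.

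Let $H_x$ be the range of $P_x$. The operators $y_k=s_k^{q_k}|_{H_0}$ satisfy $y_ky_l=\omega_{kl}\,y_ly_k$ for some phases $\omega_{kl}$. For $k<l$ choose phases $\theta_{kl}$ with $\theta_{kl}^{\,q_kq_l}=\omega_{kl}$. Let $\Theta$ be the central extension of $\mathbb Z^r$ by $\mathbb T$ with generators $\tau_k$ and relations

$$\tau_k\tau_l=\theta_{kl}\,\tau_l\tau_k\qquad(k<l).\tag{15}$$

The elements $\tau_k^{q_k}$ obey the same commutation relations as the $y_k$. Thus $\tau_k^{q_k}\mapsto y_k$ defines a unitary representation on $H_0$ of the subgroup generated by them and $\mathbb T$. Induce this representation to $\Theta$.

For $0\le x_k<q_k$, write $\tau^x=\tau_1^{x_1}\cdots\tau_r^{x_r}$ and $s^x=s_1^{x_1}\cdots s_r^{x_r}$. Identify the induced space with $\bigoplus_xH_x$ by $\tau^x\otimes v\mapsto s^xv$, and let $t_k$ be the operator representing $\tau_k$. Up to phases that do not depend on $v\in H_0$, both $t_k$ and $s_k$ act as

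$$s^xv\longmapsto\begin{cases}s^{x+e_k}v,&x_k<q_k-1,\\ s^{x-(q_k-1)e_k}\,y_kv,&x_k=q_k-1.\end{cases}\tag{16}$$

Hence $t_ks_k^{-1}\in\mathcal D$. It follows that $t_k$ lies in $G_{ij}$, commutes with $\mathcal F$ and translates the $P_x$ by $e_k$. By (15), $t_k\sim t_l$.

Let $E_{ij}\subseteq G_{ij}$ be generated by $\Lambda$, the $t_k$, a copy of $W(\mathbb Z_m)$ in $\mathcal F$, and the operators $\sum_x\chi(x)P_x$ for the characters $\chi$ of $J$. These generators commute up to phases, and the span of $E_{ij}$ contains $\mathcal C_{ij}$.

Let $E$ be the group generated by all the $E_{ij}$. By (ii), any two elements of $E$ commute up to a phase.

**Step 5. The group $E$ is irreducible.** Let $\mathcal N$ be the joint commutant of the $\mathcal C_{ij}$. The group $G$ acts on $\mathcal N$ by conjugation, and by (i)–(iii) these conjugations commute with each other. So $\mathcal N$ has a basis of joint eigenvectors.

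For each such eigenvector $w$, the operator $w^\dagger w$ commutes with $G$ and is a scalar. Hence $w$ is proportional to an element of $\Lambda$, and

$$\mathcal N\subseteq\operatorname{span}\Lambda.\tag{17}$$

Suppose that $y$ commutes with $E$. It commutes with every $\mathcal C_{ij}$, so $y\in\mathcal N$. By (17) it also commutes with $\mathcal N$. Thus $y$ lies in the centre of the algebra generated by the mutually commuting algebras $\mathcal C_{ij}$.

That centre is spanned by the products $\prod_{ij}P^{(ij)}_{x_{ij}}$ of their minimal central projectors. By (iv), the operators $t_k$ of the pair $(i,j)$ translate $x_{ij}$ and fix all other labels. Therefore $E$ permutes these products transitively, and $y$ is a scalar.

**Step 6. The group $E$ factorizes in both ways.** An element of $E_{ij}$ has the form $gz$ with $g\in G_i$ and $z\in\Lambda$. Since $\Lambda\subseteq E$, we have $g\in E\cap\mathcal A_i$. The same reasoning applies with $F_j$ in place of $G_i$. Together with (12), this gives

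$$E=\prod_i(E\cap\mathcal A_i)=\prod_j(E\cap\mathcal B_j).\tag{18}$$

By Step 5, each group in (18) is irreducible on its tensor factor. The Stone–von Neumann theorem supplies product unitaries $a,b$ with

$$bEb^\dagger=\bigotimes_iW(K_i),\qquad a^\dagger UEU^\dagger a=\bigotimes_jW(K'_j).$$

Then $C=a^\dagger Ub^\dagger$ satisfies (9), so $U$ is locally Clifford.

Conversely, if $U=aCb$, the standard scheme with the Weyl bases conjugated by $b^\dagger$ always succeeds, as in [2]. Finally, Lemma 2 shows that $p(U)>1/2$ forces every $\kappa_i=1$. We have proved the main result.

*Theorem 1*: For a gate $U$ on any number of wires of any finite dimensions, the following are equivalent:

1) The standard scheme teleports $U$ deterministically for some choice of bases.

2) $p(U)>1/2$.

3) Every group $G_i$ is irreducible.

4) $U$ is locally Clifford.

In particular, any gate that is deterministically teleported by some choice of bases is also teleported by Weyl bases in suitable local frames.

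## 5. Admissible bases and optimal probabilities

### 5.1. All bases that teleport a gate

By Theorem 1, it suffices to consider a Clifford gate $U=C$. Then $\mathcal C_{ij}$ is spanned by the Weyl operators on wire $i$ that $C$ maps to wire $j$ alone. We claim that

$$G_i=\{w\,u_1\cdots u_n:\ w\in W(K_i),\ u_j\text{ unitary in }\mathcal C_{ij}\}.\tag{19}$$

The right side is clearly contained in $G_i$. Conversely, let $g\in G_i$. After multiplying by a Weyl operator on wire $i$, we may assume $\operatorname{tr}g\ne0$. Write $g=\prod_jg_j$ with unitary $g_j\in\mathcal B_j$.

Each $g_j$ is then a nonzero multiple of the Hilbert–Schmidt projection of $g$ onto $\mathcal B_j$. Since $\mathcal B_j$ is spanned by Weyl operators, this projection only deletes terms from the Weyl expansion of $g$. Hence $g_j\in\mathcal A_i$, which proves (19).

Rescale the basis matrices on wire $i$ by $\sqrt{d_i}$. In the standard scheme, an outcome is correctable exactly when its matrix is a product unitary that $C$ conjugates to a product. These matrices form a group, which gives the following criterion.

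*Theorem 2*: Orthonormal bases $\{\beta^{(i)}_k\}$ teleport $C$ deterministically in the standard scheme if and only if both of the following hold:

1) The matrix $\gamma=\bigotimes_i\beta_1^{(i)}$ is unitary and $C\gamma C^\dagger$ is a product.

2) Every $\beta_1^{(i)\dagger}\beta_k^{(i)}$ has the form (19).

For example, SWAP accepts every maximally entangled basis, as noted in [5]. For the controlled-$Z$ gate, the matrices in condition 2) must be diagonal or antidiagonal. If no non-scalar Weyl operator on wire $i$ is mapped to a single wire, the basis on wire $i$ must be the Weyl basis, up to phases and a common left factor.

The non-Clifford examples in [5, Eq. (53)] agree with Theorem 1. They equal

$$i\,[\operatorname{diag}(1,-ie^{i\xi})\otimes\operatorname{diag}(1,-ie^{i\phi})]\,CZ,$$

and so they are locally Clifford.

### 5.2. Two-qubit gates

By the KAK decomposition [13], we may take $U=\exp\big(i\sum_{k=1}^3\theta_k\,\sigma_k\otimes\sigma_k\big)$. Call $\theta_k$ *irregular* if it is not a multiple of $\pi/4$, and let $\nu$ be the number of irregular angles.

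Conjugation by $U$ multiplies a two-qubit Pauli operator by $e^{2i\theta_k\sigma_k\otimes\sigma_k}$ for each $\sigma_k\otimes\sigma_k$ that anticommutes with it. For a regular angle, this factor is a Pauli operator up to a phase. A Bell outcome is thus correctable if it commutes with $\sigma_k\otimes\sigma_k$ for all irregular $\theta_k$. Of the 16 equally likely outcomes, 16, 8 and 4 do so for $\nu=0$, $\nu=1$ and $\nu\ge2$ respectively.

For the upper bound, put $c_k=\cos2\theta_k$ and $s_k=\sin2\theta_k$. Then

$$U(\sigma_1\otimes I)U^\dagger=c_2c_3\,\sigma_1\otimes I+s_2s_3\,I\otimes\sigma_1+s_2c_3\,\sigma_3\otimes\sigma_2-c_2s_3\,\sigma_2\otimes\sigma_3,\tag{20}$$

and the same holds after cyclic permutations of the indices.

Up to a phase, an element of $G_1$ is $g=a_0I+i\sum_ka_k\sigma_k$ with real coefficients. Write $U(g\otimes I)U^\dagger=\sum_{k,l=0}^3m_{kl}\,\sigma_k\otimes\sigma_l$, where $\sigma_0=I$. The matrix $(m_{kl})$ has rank one. By (20), two of its vanishing minors are

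$$\begin{aligned}m_{02}m_{31}-m_{01}m_{32}&=c_3s_3\,(a_1^2s_2^2+a_2^2s_1^2),\\ m_{10}m_{23}-m_{13}m_{20}&=c_3s_3\,(a_1^2c_2^2+a_2^2c_1^2).\end{aligned}\tag{21}$$

Their sum gives $c_3s_3(a_1^2+a_2^2)=0$. So if $\theta_3$ is irregular, $G_1$ commutes with $\sigma_3$, and likewise for the other angles. Hence $\kappa_1\ge2$ when $\nu=1$, and $\kappa_1=4$ when $\nu\ge2$. Lemma 2 now matches the lower bounds.

*Theorem 3*: For every two-qubit gate,

$$p(U)=\begin{cases}1,&\nu=0,\\ 1/2,&\nu=1,\\ 1/4,&\nu\ge2.\end{cases}\tag{22}$$

The optimum is attained by the standard scheme with Bell bases in the local frames of the KAK decomposition.

The characterization of the deterministic case is essentially Lemma 1 of [6]. Table 1 lists the gates examined in [5]. The Bell-basis values reported there cannot be improved by any protocol of Section 3.

| Gate | $(\theta_1,\theta_2,\theta_3)$, up to local equivalence | $p(U)$ |
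|---|---|---|
| CNOT, $\exp(i\pi\,\sigma_2\otimes\sigma_2/4)$ | $(\pi/4,0,0)$ | 1 |
| Controlled-$\operatorname{diag}(1,e^{i\pi/4})$ | $(\pi/16,0,0)$ | 1/2 |
| CNOT$^{1/2}$ | $(\pi/8,0,0)$ | 1/2 |
| SWAP$^{1/2}$ | $\pm(\pi/8,\pi/8,\pi/8)$ | 1/4 |

Table 1. Optimal success probabilities over all resources, measurements and corrections of Section 3.

### 5.3. The threshold 1/2 is sharp in all dimensions

If all wires are qubits, take a two-qubit gate with $\nu=1$, tensored with the identity.

Otherwise, relabel the wires so that $d_2\ge3$. Let $Z$ be the clock matrix on wire 2. On wire 1 put $P=|0\rangle\langle0|$ and $P^\perp=I-P$. Take $U=P\otimes I+P^\perp\otimes Z$, acting trivially on any further wires. Then

$$U(g\otimes I)U^\dagger=(PgP+P^\perp gP^\perp)\otimes I+P^\perp gP\otimes Z+PgP^\perp\otimes Z^\dagger.\tag{23}$$

The matrices $I,Z,Z^\dagger$ are linearly independent, and their coefficients in (23) are mutually orthogonal. For unitary $g$, (23) is therefore a product exactly when $g$ commutes with $P$. So $\kappa_1=2$, while every other $G_i$ contains $W(\mathbb Z_{d_i})$.

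To attain 1/2, put $e=d_1-1$ and $\rho=P/2+P^\perp/(2e)$. Use the resource $M=\sqrt{d_1/D}\;U(\rho^{1/2}\otimes I)$, and measure all wires except the first in Weyl bases. On wire 1 use the $2e^2$ matrices

$$\beta=\frac{\pm P+\sqrt e\,v}{\sqrt2\,e},\tag{24}$$

where $v$ runs over a Weyl basis on the range of $P^\perp$. Together with the matrix units $|0\rangle\langle x|$ and $|x\rangle\langle0|$, $x\neq0$, they satisfy (1).

We have $\rho^{1/2}\beta=(\pm P+v)/(2e)$, and $\pm P+v\in G_1$. Each outcome (24) is thus correctable and has probability $1/(4e^2)$. Hence $p(U)=1/2$.

## 6. Generalized Clifford groups

Let $Q\subseteq U(d)$ be an irreducible group containing $\mathbb T$. A two-qudit gate is *entangling* if it is neither a product nor a product times SWAP. The problem of [9] is to decide when an entangling gate normalizes $Q\otimes Q$, for $Q$ finite modulo phases. We do not need finiteness.

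Suppose first that $Q/\mathbb T$ has trivial centre and that $U$ normalizes $Q\otimes Q$. Let $Q_i$ be the copy of $Q$ on wire $i$, and put $Q_j'=U^\dagger Q_jU$. Then $Q_1Q_2=Q_1'Q_2'$. Write $g\in Q_1$ as $g_1g_2$ with $g_j\in Q_j'$.

As in (10), $g_j$ commutes with $Q_2$ up to phases. Its factor on wire 2 is therefore central in $Q$ modulo phases, and so it is a scalar. Consequently

$$Q_1=(Q_1\cap Q_1')(Q_1\cap Q_2').\tag{25}$$

The two groups on the right commute and together generate the algebra $M_d$, so they act on complementary tensor factors of $\mathbb C^d$. If $Q$ is not a nontrivial tensor product, one of them consists of scalars. Then $\mathcal A_1=\mathcal B_1$ or $\mathcal A_1=\mathcal B_2$, and $U$ is not entangling.

If $Q=Q'\otimes Q''$ nontrivially, exchanging the first factors of the two wires gives an entangling gate that normalizes $Q\otimes Q$.

Finally, suppose that a non-scalar $z\in Q$ is central modulo phases, so that $gzg^\dagger=\chi(g)z$. By Schur's lemma, the character $\chi$ has order $m\ge2$, and we may rescale $z$ so that $z^m=I$. Write $z=\sum_{x\in\mathbb Z_m}\omega^xP_x$ with $\omega=e^{2\pi i/m}$. Then $gP_xg^\dagger=P_{x+k(g)}$, where $k$ maps $Q$ onto $\mathbb Z_m$. The gate $U=\sum_{x,y}\omega^{xy}P_x\otimes P_y$ is symmetric in the two wires, has finite order and satisfies

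$$U(g\otimes I)U^\dagger=g\otimes z^{k(g)}.\tag{26}$$

It therefore normalizes $Q\otimes Q$ and is entangling. Combining these cases with Theorem 1 gives the answer.

*Theorem 4*: An entangling gate normalizes $Q\otimes Q$ if and only if $Q/\mathbb T$ has nontrivial centre, or $Q=Q'\otimes Q''$ for a factorization $\mathbb C^d=\mathbb C^{d'}\otimes\mathbb C^{d''}$ with $d',d''\ge2$. Moreover, every gate that normalizes $Q^{\otimes n}$ is locally Clifford.

For $d=2$ and finite $Q/\mathbb T$, the criterion selects the dihedral groups of order divisible by 4. These are the groups $\langle X,Z^{1/m}\rangle$ found in [9].

## 7. Quantum gate teleportation with a correlated measurement

Theorem 1 assumes that the wires are measured independently. It fails if one only asks that each element of a joint POVM be a product over the wires. The example below is a variant of the six-qubit XS-stabilizer state of [14].

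On three qubits, let $U=L\cdot CCZ$. Here $CCZ|x\rangle=(-1)^{x_1x_2x_3}|x\rangle$, and $L|x\rangle=|y\rangle$ with

$$y=(x_1\oplus x_2,\ x_2\oplus x_3,\ x_1\oplus x_2\oplus x_3).\tag{27}$$

Modulo 4,

$$\begin{aligned}y_1&=x_1+x_2-2x_1x_2,\qquad y_2=x_2+x_3-2x_2x_3,\\ y_3&=x_1+x_2+x_3-2(x_1x_2+x_2x_3+x_1x_3).\end{aligned}\tag{28}$$

So for $\{i,j,k\}=\{1,2,3\}$ we can write $(-1)^{x_jx_k}=\ell_i(x)\,\ell_i'(y)$, where $\ell_i$ and $\ell_i'$ are products of single-qubit phases that are fourth roots of unity.

Since $CCZ\,X_i\,CCZ=X_i\,CZ_{jk}$, the gate $U$ conjugates each $X_i\ell_i^{-1}$ to a product. It does the same to each $Z_i$. These six operators generate a finite irreducible group $H$ of product unitaries. By Schur orthogonality, the matrices $\sqrt{8/|H|}\,h$, $h\in H$, form a POVM, as in [9]. With the standard resource, every outcome is correctable.

Nevertheless, $U$ is not locally Clifford. Let $g\in G_1$. The diagonal part of $g$ preserves $y$, while its off-diagonal part flips $y_1$ and $y_3$ together. A product operator containing both patterns would also contain a flip of $y_1$ alone. Hence $g$ is diagonal or antidiagonal.

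If $g$ is antidiagonal, $UgU^\dagger$ is $X_1X_3$ times a diagonal phase $f(x_1)(-1)^{x_2x_3}$. At $y_3=0$ this phase equals $f(y_2)(-1)^{y_1+y_1y_2}$, which is not a product. So $G_1$ is diagonal, and independent measurements give $p(U)\le1/2$.

## 8. Conclusions

We have studied exact gate teleportation with local corrections, with independent measurements on the wires, and with resource registers of the same dimensions as the data. The results are:

1. The deterministically teleportable gates are exactly the locally Clifford gates, in all dimensions (Theorem 1). Theorem 2 gives a necessary and sufficient condition on the bases.
2. Every other gate succeeds with probability at most 1/2, and this value occurs for every choice of dimensions. For two qubits, the optimum is always 1, 1/2 or 1/4 (Theorem 3).
3. The irreducible groups with an entangling normalizer are determined in every dimension, and they produce only locally Clifford gates (Theorem 4).

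We have not determined the exact value of $p(U)$ for general gates beyond two qubits, or the best fidelity of approximate teleportation. It also remains to classify the gates teleported by the correlated measurements of Section 7.
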